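\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theoremAlpha}{Theorem}
\renewcommand{\thetheoremAlpha}{\Alph{theoremAlpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Almost invariance and lower bounds on the Lyapunov exponent for stochastic differential equations}
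\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Bedrossian, Blumenthal and Punshon-Smith. The first says that the top Lyapunov exponent of an Euler-like system with damping $\eps$ satisfies $\lambda_1^\eps/\eps\to\infty$. The second says that a degenerate Fisher information controls a local $W^{s,1}$ norm of the stationary density, uniformly in the noise strength. In both proofs we read a bound on the Fisher information as almost invariance, in total variation, under certain diffeomorphisms, and then compose these diffeomorphisms. The first theorem turns out to need no quantitative hypoelliptic estimate. For the second, the stochastic flow itself replaces H\"ormander's regularization procedure.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

A positive Lyapunov exponent is the standard mark of chaos, and it is hard to establish for any given model. Noise helps, since criteria in the style of Furstenberg then become available. But these criteria compare the top exponent with the rate of volume contraction, so they do not decide its sign for a damped system. Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS} overcame this difficulty for weak damping. They expressed the exponent through a Fisher information, built an $L^1$ version of H\"ormander's theory to turn that information into compactness, and excluded the limit with a rigidity theorem for measurable cocycles.

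This paper reaches the same conclusions by a more elementary route, which rests on two observations:
\begin{itemize}
\item[(i)] a measure with bounded Fisher information is almost invariant under the flows of the forcing fields, and this property survives weak limits and composition of flows;
\item[(ii)] a stationary density is also almost invariant under a typical sample of a stochastic flow, which supplies a diffeomorphism that moves along the drift.
\end{itemize}
The lower bound on the exponent uses only (i). The regularity estimate uses both.

\subsection{Overview of results}

Consider a small-noise equation on a Riemannian manifold $\cM$ with volume $\dee q$, together with its generator:
\begin{equation}\label{eq:sde}
\dee w_t=X_0^\eps(w_t)\,\dee t+\sqrt\eps\sum_{j=1}^rX_j^\eps(w_t)\circ\dee W_t^j,
\qquad \cL=X_0^\eps+\frac\eps2\sum_{j=1}^r(X_j^\eps)^2 .
\end{equation}
We usually drop the superscript $\eps$ on vector fields. The adjoint of a field $X$ is $X^*f=-\Div(fX)$, and stationary densities solve $\cL^*f=0$. For smooth $f\ge0$ the Fisher information is
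\[
FI(f)=\frac12\sum_{j=1}^r\int\frac{|X_j^*f|^2}{f}\,\dee q .
\]
The integrand is taken to be zero where $f=0$; note that $X_j^*f$ vanishes there.

\subsubsection*{Euler-like systems}

Let $F(x)=B(x,x)$, where $B:\R^n\times\R^n\to\R^n$ is bilinear and
\[
F\not\equiv0,\qquad \Div F=0,\qquad x\cdot F(x)=0 .
\]
Let $A$ be a symmetric negative definite matrix and let $X_1,\dots,X_r$ be constant vectors. An \emph{Euler-like system} is
\begin{equation}\label{eq:euler}
\dee x_t=X_0(x_t)\,\dee t+\sqrt\eps\sum_{j=1}^rX_j\,\dee W_t^j,\qquad X_0(x)=F(x)+\eps Ax .
\end{equation}
Write $\Phi^t$ for its stochastic flow and $v_t=D_x\Phi^tv/|D_x\Phi^tv|$. The \emph{projective process} $(x_t,v_t)$ solves an equation of the form \eqref{eq:sde} on $\S\R^n=\R^n\times\S^{n-1}$. Its vector fields are the lifts
\[
\tilde X(x,v)=\big(X(x),\ \nabla X(x)v-\langle v,\nabla X(x)v\rangle v\big).
\]

\begin{theoremAlpha}[{\cite[Theorem C]{BBPS}}]\label{thm:A}
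Suppose that $\tilde X_0,\dots,\tilde X_r$ satisfy the parabolic H\"ormander condition uniformly for $\eps\in(0,1)$ (Definition \ref{def:hor}). For each $\eps$, let $\nu^\eps$ be a stationary probability measure of the projective process, and let $\lambda_1^\eps$ be the top Lyapunov exponent of its marginal on $\R^n$. Then
\[
\lim_{\eps\to0}\frac{\lambda_1^\eps}{\eps}=\infty .
\]
\end{theoremAlpha}

In \cite{BBPS} the measure $\nu^\eps$ is also assumed to be unique, which we do not need.

\begin{remark}
The theorem holds equally when the factor $\sqrt\eps$ is removed from \eqref{eq:euler}. If $x_t$ solves that equation, then $\sqrt\eps\,x_{\sqrt\eps t}$ solves \eqref{eq:euler} with parameter $\eps^{3/2}$. The exponent is multiplied by $\sqrt\eps$, so the ratio of exponent to parameter is unchanged.
\end{remark}

\subsubsection*{Regularity from the Fisher information}

\begin{theoremAlpha}[{\cite[Theorems B and 4.2]{BBPS}}]\label{thm:B}
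Suppose that the fields in \eqref{eq:sde} satisfy the parabolic H\"ormander condition with depth $k$, uniformly for $\eps$ in a set $\mathcal E\subset(0,1]$. Let $0<s<s_*:=1/(4k+1)$ and $\chi\in C_c^\infty(\cM)$. Then there is a constant $C$ such that, for every $\eps\in\mathcal E$ and every probability density $f$ with $\cL^*f=0$,
\[
\norm{\chi f}_{W^{s,1}}^2\le C\,(1+FI(f)).
\]
The constant depends on the fields only through $k$, $r$ and finitely many of the bounds in Definition \ref{def:hor} near the support of $\chi$.
\end{theoremAlpha}

The statement in \cite{BBPS} is the case where $\cM$ is a unit tangent bundle and the fields are lifts.

\subsection{Relation to earlier work}

The closest work is \cite{BBPS}, surveyed in \cite{ICM}. Its method was applied to Galerkin truncations of Navier--Stokes in \cite{BPS} and to non-dissipative systems in \cite{BW}. Hairer and Stacy \cite{HS} obtain sharp asymptotics by different means, in a complementary regime where the noise is not hypoelliptic. We know of no earlier proof of Theorem \ref{thm:A} that avoids Theorem \ref{thm:B}.

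Three ingredients of our proof of Theorem \ref{thm:A} come from \cite{BBPS}: the Fisher information identity, the plan of arguing by contradiction as $\eps\to0$, and the shear identity \eqref{eq:shear}. The remaining steps are replaced as follows.
\begin{itemize}
\item In \cite{BBPS} the identity requires an entropy bound, obtained in Appendix B there from a weighted $L^2$ H\"ormander inequality. We avoid this by truncating the entropy, as in the theory of renormalized solutions \cite{DL}. See \cite{LZ} for a recent use of truncation in a related identity.
\item In place of the uniform $W^{s,1}$ estimate and strong compactness, we take a weak limit and show directly that it has a density (Lemma \ref{lem:ac}). The rank argument used there is Krener's \cite{Kr}. Averaging over switching times to produce a density is familiar from randomly switched flows \cite{BH}, and total variation bounds along flows belong to the theory of differentiable measures \cite{Bo}.
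\item In place of the structure theory of cocycles \cite{ACO}, we compute the volume of one intersection (Lemma \ref{lem:shear}). The conjugation used there is in the spirit of Mautner's argument \cite{Ma}.
\end{itemize}

The proof of Theorem \ref{thm:B} in \cite{BBPS} follows H\"ormander \cite{H}. Its hardest part gains regularity along the drift through an ordered product of mollifiers, one for each bracket, and inductive commutator estimates. We replace that part by an application of It\^o's formula (Lemma \ref{lem:flow}). The resulting inequality is a local total variation form of the relation between Fisher information and Baxendale's relative entropy \cite{Ba}, which appears as an aside in \cite[Section 3.2]{BBPS}. Passing from entropy to total variation also plays a role in Drogin's work on random matrices \cite{Dr}. From \cite[Section 4]{H} we keep the idea of measuring regularity along flows, the comparison of nearby maps (Lemma \ref{lem:cost}(c)) and the final absorption. Generating brackets by pulling back the forcing fields goes back to the probabilistic proofs of H\"ormander's theorem \cite{Bi}.

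\subsection{Scope and outlook}

Both theorems are proved under the hypotheses of \cite{BBPS} or weaker ones. We prove the Fisher information identity only for \eqref{eq:euler}, which is the case they require. The bracket computations for particular models, such as Lorenz 96 in \cite{BBPS} and Navier--Stokes in \cite{BPS}, verify the hypothesis of Theorem \ref{thm:A}, and we do not revisit them. The theorems of \cite{BBPS} assert the existence of some $s_*>0$. Our value is not optimal, and is smaller than the one indicated in a remark there. As in \cite{BBPS}, no rate is obtained in Theorem \ref{thm:A}.

\subsection{Plan of the paper}

Section \ref{sec:prelim} collects definitions and the classical facts that we quote. Theorem \ref{thm:A} is proved in Sections \ref{sec:fisher} and \ref{sec:rigid}. Theorem \ref{thm:B} is proved in Section \ref{sec:reg}, which is independent of those two sections.

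\section{Preliminaries}\label{sec:prelim}

\subsection{Brackets and stochastic flows}

We write $e^{tX}$ for the flow of a vector field $X$, and $B_R$ for the ball of radius $R$ about $0$ in $\R^d$. Let $\mathscr X_k$ be the finite list of brackets
\[
[X_{i_1},[X_{i_2},\dots[X_{i_p},X_j]\dots]],\qquad 0\le p\le k,\quad 0\le i_1,\dots,i_p\le r,\quad 1\le j\le r .
\]

\begin{definition}\label{def:hor}
Smooth fields $X_0^\eps,\dots,X_r^\eps$ satisfy the \emph{parabolic H\"ormander condition with depth $k$, uniformly in $\eps$}, if on each compact set their derivatives of each order are bounded independently of $\eps$, and
\begin{equation}\label{eq:span}
\sum_{Z\in\mathscr X_k}|\langle Z(w),\xi\rangle|\ge c|\xi|,\qquad \xi\in T_w\cM,
\end{equation}
with $c>0$ independent of $\eps$ and of the point $w$ in that set.
\end{definition}

This is \cite[Definition 4.1]{BBPS}, together with the uniform smoothness assumed in that paper. Beyond textbook analysis and It\^o calculus, we use two facts.

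\begin{itemize}
\item[(F1)] \emph{H\"ormander's theorem} \cite[Theorem 1.1]{H}. If the Lie algebra generated by $X_0,\dots,X_r$ spans every tangent space, then for fixed $\eps>0$ every distribution solving $\cL^*f=0$ is smooth. We use this only qualitatively.
\item[(F2)] \emph{Smooth flows} \cite[Chapter 4]{Ku}. A Stratonovich equation with coefficients in $C_c^\infty(B_3)$ generates a flow $\Phi_t$ of $C^\infty$ diffeomorphisms of $\R^d$, equal to the identity outside $B_3$. For each $p<\infty$ and multi-index $\alpha$, the moment $\E|\partial^\alpha\Phi_t(x)|^p$ is bounded for $t\le1$ and $x\in B_3$, in terms of finitely many $C^N$ norms of the coefficients.
\end{itemize}

\subsection{The projective process}

For \eqref{eq:euler}, the generator applied to $|x|^2$ equals $2\eps\langle Ax,x\rangle+\eps\sum|X_j|^2\le\eps(C-c|x|^2)$. So solutions are global, and $\E|x_t|^2\le e^{-c\eps t}|x_0|^2+C/c$. Integrate $\min(|x_t|^2,N)$ against a stationary measure, and let $t\to\infty$ and then $N\to\infty$. This gives
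\begin{equation}\label{eq:moment}
\int|x|^2\,\dee\nu^\eps\le C/c\qquad\text{for all }\eps .
\end{equation}
Since $|\nabla X_0(x)|\le C(1+|x|)$, the function $\log|D_x\Phi^t|$ is integrable. By subadditivity the limit
\[
\lambda_1^\eps=\lim_{t\to\infty}\frac1t\int\E\log|D_x\Phi^t|\,\dee\nu^\eps
\]
exists. If the marginal of $\nu^\eps$ is ergodic, as in \cite{BBPS}, then $\lambda_1^\eps$ is also the almost sure limit of $t^{-1}\log|D_x\Phi^t|$, by Kingman's theorem.

We have $\log|D_x\Phi^t|\ge\log|D_x\Phi^tv|=\int_0^t\langle v_\sigma,\nabla X_0(x_\sigma)v_\sigma\rangle\,\dee\sigma$. Taking expectations gives the easy half of the Furstenberg--Khasminskii formula:
\begin{equation}\label{eq:FK}
\int\langle v,\nabla X_0(x)v\rangle\,\dee\nu^\eps\le\lambda_1^\eps .
\end{equation}
Finally, for a matrix $M$, the field $Mv-\langle v,Mv\rangle v$ on $\S^{n-1}$ has divergence $\tr M-n\langle v,Mv\rangle$. Hence $\Div\tilde X_j=0$ for $j\ge1$, and
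\begin{equation}\label{eq:Q}
Q:=\Div\tilde X_0=2\eps\tr A-n\langle v,\nabla X_0(x)v\rangle .
\end{equation}

\section{The Fisher information bound}\label{sec:fisher}

In this section and the next we assume the hypotheses of Theorem \ref{thm:A}, and $\cL$ and $FI$ refer to the lifted fields. By (F1), $\nu^\eps$ has a smooth density $f^\eps$.

\begin{proposition}\label{prop:fisher}
We have $\eps\,FI(f^\eps)=-\int Q\,\dee\nu^\eps\le n\lambda_1^\eps-2\eps\tr A$.
\end{proposition}

\begin{proof}
The inequality follows from \eqref{eq:FK} and \eqref{eq:Q}. For the identity, write $f=f^\eps$. For $0<\delta<1$ define $\beta$ and $\gamma$ on $[0,\infty)$ by
\[
\beta(0)=\beta'(0)=0,\qquad \beta''(z)=\frac1{z+\delta}-\frac1{z+1/\delta},\qquad \gamma(z)=z\beta'(z)-\beta(z).
\]
Then $0\le\beta(z)\le2z\log(1/\delta)$. As $\delta\downarrow0$ we have $\beta''(z)\uparrow1/z$, and so $\gamma(z)=\int_0^z\sigma\beta''(\sigma)\,\dee\sigma\uparrow z$.

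Since $\cL^*=-\tilde X_0-Q+\frac\eps2\sum\tilde X_j^2$ and $\cL^*f=0$, the chain rule gives
\[
\cL^*\beta(f)=Q\,\gamma(f)+\frac\eps2\,\beta''(f)\sum_{j=1}^r|\tilde X_jf|^2 .
\]
Integrate against $\chi_R=\chi(|x|/R)$, where $\chi$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The field $F$ annihilates radial functions, so $|\cL\chi_R|\le C\mathbf 1_{|x|\ge R}$ for $R\ge1$. As $\beta(f)$ is integrable, the left side $\int\beta(f)\cL\chi_R\,\dee q$ tends to $0$ as $R\to\infty$. Also $|Q\gamma(f)|\le|Q|f$, which is integrable by \eqref{eq:moment}. Therefore
\[
\frac\eps2\sum_{j=1}^r\int\beta''(f)|\tilde X_jf|^2\,\dee q=-\int Q\,\gamma(f)\,\dee q .
\]
Let $\delta\downarrow0$, using monotone convergence on the left and dominated convergence on the right.
\end{proof}

\section{Rigidity in the zero-noise limit}\label{sec:rigid}

We deduce Theorem \ref{thm:A} from the following two lemmas, which are proved afterwards. The norm on measures is total variation.

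\begin{lemma}\label{lem:ac}
Let $Z_0,\dots,Z_r$ be complete real-analytic vector fields on $\S\R^n$ whose Lie algebra spans every tangent space. Let $\nu$ be a probability measure with
\begin{equation}\label{eq:TV}
\norm{(e^{tZ_j})_*\nu-\nu}\le C|t|\qquad\text{for all }t\in\R\text{ and }0\le j\le r .
\end{equation}
Then $\nu$ is absolutely continuous.
\end{lemma}

\begin{lemma}\label{lem:shear}
The flow of $\tilde F$ on $\S\R^n$ has no absolutely continuous invariant probability measure.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:A}}

Suppose that $\lambda_1^\eps/\eps$ is bounded above along a sequence $\eps\to0$. By Proposition \ref{prop:fisher} and Cauchy--Schwarz,
\[
\norm{\tilde X_jf^\eps}_{L^1}\le\sqrt{2FI(f^\eps)}\le C\qquad(1\le j\le r)
\]
along that sequence. By \eqref{eq:moment}, a subsequence of $\nu^\eps$ converges weakly to a probability measure $\nu$. Let $\phi\in C_c^\infty(\S\R^n)$. Passing to the limit in $\int\cL\phi\,\dee\nu^\eps=0$ and in $|\int\tilde X_j\phi\,\dee\nu^\eps|\le C\norm\phi_\infty$ gives
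\begin{equation}\label{eq:limit}
\int\tilde F\phi\,\dee\nu=0,\qquad\Big|\int\tilde X_j\phi\,\dee\nu\Big|\le C\norm\phi_\infty\quad(1\le j\le r).
\end{equation}

Put $Z_0=\tilde F$ and $Z_j=\tilde X_j$ for $j\ge1$. These fields are polynomial. They are complete, because $F$ conserves $|x|$ and the $X_j$ are constant. Their Lie algebra spans, as one sees by letting $\eps\to0$ in \eqref{eq:span}. Now apply \eqref{eq:limit} to $\phi\circ e^{tZ_j}$ and integrate in $t$. This shows that $\nu$ is invariant under the flow of $\tilde F$ and satisfies \eqref{eq:TV}. By Lemma \ref{lem:ac} it is absolutely continuous, which contradicts Lemma \ref{lem:shear}. \qed

\subsection{Almost invariant measures have densities}

\begin{proof}[Proof of Lemma \ref{lem:ac}]
Let $d=2n-1$ and $m=d(r+1)$. Let $Y_1,\dots,Y_m$ consist of $d$ consecutive copies of the block $Z_0,\dots,Z_r$, and set
\[
\psi_\tau=e^{\tau_mY_m}\circ\dots\circ e^{\tau_1Y_1},\qquad\tau\in\R^m .
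\]
By \eqref{eq:TV} and the triangle inequality, $\norm{(\psi_\tau)_*\nu-\nu}\le C\sum|\tau_i|$.

Fix $w\in\S\R^n$, and let $G_p$ be the restriction of $\tau\mapsto\psi_\tau(w)$ to the first $p$ blocks of variables, the others being zero. We claim that $G_p$ has rank at least $p$ somewhere, for each $p\le d$. This is trivial for $p=0$. If it holds for some $p<d$, then $G_p$ maps a small $p$-dimensional disc onto a $p$-dimensional submanifold $S$. Brackets of fields tangent to $S$ are tangent to $S$, so some $Z_j$ fails to be tangent to $S$ at the image $w'$ of some point $\tau'$ of the disc. The range of $DG_{p+1}(\tau',0)$ contains both $T_{w'}S$ and $Z_j(w')$. This proves the claim.

So the analytic map $\tau\mapsto\psi_\tau(w)$ has rank $d$ at one point, and hence at almost every point. It therefore pulls null sets back to null sets. Let $N\subset\S\R^n$ be a Borel null set. By Fubini's theorem, $\nu(\psi_\tau^{-1}N)=0$ for almost every $\tau$. For these $\tau$ we get $\nu(N)\le C\sum|\tau_i|$, and they can be taken arbitrarily small.
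\end{proof}

\subsection{Shear excludes an invariant density}

\begin{proof}[Proof of Lemma \ref{lem:shear}]
Let $\varphi^t=e^{tF}$. As $F$ is quadratic, $\varphi^t(ax)=a\varphi^{at}(x)$. Differentiating at $a=1$ gives
\begin{equation}\label{eq:shear}
D_x\varphi^t\,x=y+tF(y),\qquad y=\varphi^t(x).
\end{equation}
Since $\det D_x\varphi^t=1$, the tangent flow $T^t(x,u)=(\varphi^t(x),D_x\varphi^tu)$ preserves Lebesgue measure on $\R^{2n}$, and the Jacobian of $e^{t\tilde F}$ at $(x,v)$ is $|D_x\varphi^tv|^{-n}$.

Suppose that $f$ is an invariant probability density. Then for each $t$ we have $f(e^{t\tilde F}(x,v))=|D_x\varphi^tv|^nf(x,v)$ almost everywhere. Hence the set
\[
K=\{(x,u)\in\R^n\times\R^n:\ 0<|u|^n<f(x,u/|u|)\}
\]
satisfies $T^tK=K$ up to a null set. In polar coordinates we find $|K|=1/n$.

Let $S_a(x,u)=(x,u+ax)$. By \eqref{eq:shear}, $T^tS_aT^{-t}(y,u)=(y,u+ay+atF(y))$. Writing $K_y$ for the fibre of $K$ over $y$, we obtain for all $a$ and $t$
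\[
|K\cap S_aK|=|K\cap T^tS_aT^{-t}K|=\int_{\R^n}\big|K_y\cap\big(K_y+ay+atF(y)\big)\big|\,\dee y .
\]
The integrand is at most $|K_y|$. For almost every $y$ we have $|K_y|<\infty$ and $F(y)\ne0$, because $F$ is a nonzero polynomial map. So for $a\neq0$ the integral tends to $0$ as $t\to\infty$, and $|K\cap S_aK|=0$. On the other hand, take $t=0$ and let $a\to0$. Continuity of translations in $L^1$ gives $|K\cap S_aK|\to|K|=1/n$, a contradiction.
\end{proof}

\section{Uniform regularity from almost invariance}\label{sec:reg}

\subsection{A local form of Theorem \ref{thm:B}}

\begin{proposition}\label{prop:local}
Let $X_0,\dots,X_r$ be vector fields in $C_c^\infty(B_3)$ that satisfy \eqref{eq:span} on $B_2$, and let $0<\eps\le1$. Let $g\in C_c^\infty(B_1)$ satisfy $g\ge0$ and $\norm g_{L^1}\le1$, and put
\[
\Lambda^2=1+\norm{\cL^*g}_{L^1}+FI(g).
\]
Then
\[
\omega(\eta):=\sup_{|y|\le\eta}\norm{g(\cdot+y)-g}_{L^1}\le C\Lambda\,\eta^{s_*}\qquad\text{for all }\eta>0 .
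\]
The constant $C$ depends only on $d,r,k$, the constant in \eqref{eq:span} and finitely many $C^N$ norms of the fields.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:B} from Proposition \ref{prop:local}]
By (F1), $f$ is smooth. Choose finitely many smooth functions $\zeta$, with $|\zeta|\le1$, whose squares sum to $1$ on the support of $\chi$. We may arrange that each is supported in the ball $B_1$ of a chart defined on $B_4$. It suffices to estimate each $g=\zeta^2f$ in $W^{s,1}$.

In the chart, replace $f$ by the Lebesgue density of $f\,\dee q$. The measure $(X^*f)\,\dee q$ depends only on $X$ and the measure $f\,\dee q$, so this changes neither the equation nor the Fisher information. Multiply the fields by a cutoff in $C_c^\infty(B_3)$ that equals $1$ on $B_2$. Then
\[
X_j^*g=\zeta^2X_j^*f-2\zeta(X_j\zeta)f,\qquad
\cL^*g=-(X_0\zeta^2)f+\frac\eps2\sum_{j=1}^r\Big((X_j^2\zeta^2)f-2(X_j\zeta^2)X_j^*f\Big).
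\]
With $\norm{X_j^*f}_{L^1}^2\le2FI(f)$, these formulas give $\Lambda^2\le C(1+FI(f))$. Finally, for $s<s_*$,
\[
\norm g_{W^{s,1}}\le1+C\int_{|y|\le1}\frac{\omega(|y|)}{|y|^{d+s}}\,\dee y\le C\Lambda .\qedhere
\]
\end{proof}

The rest of the section proves Proposition \ref{prop:local}. All constants, including the small threshold $t_0$ below, have the dependence stated there. We assign to each diffeomorphism a cost, namely how far it moves $g$ in $L^1$. We then find a cheap diffeomorphism along each $X_j$, the drift included, and compose these to approximate a translation.

\subsection{The cost of a diffeomorphism}

A diffeomorphism $\psi$ of $\R^d$ pulls back densities and vector fields by
\[
\psi^\sharp h=(h\circ\psi)\,|\det D\psi|,\qquad\psi^\sharp Y=(D\psi)^{-1}(Y\circ\psi).
\]
The first operation is an isometry of $L^1$, and $(\psi^\sharp Y)^*(\psi^\sharp h)=\psi^\sharp(Y^*h)$. The \emph{cost} of $\psi$ is
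\[
\ell(\psi)=\norm{\psi^\sharp g-g}_{L^1}.
\]

\begin{lemma}\label{lem:cost}
\begin{itemize}
\item[(a)] $\ell(\psi\circ\varphi)\le\ell(\psi)+\ell(\varphi)$ and $\ell(\psi^{-1})=\ell(\psi)$.
\item[(b)] For a bounded smooth field $Y$ and $h\in C_c^\infty$, we have $\ell(e^{bY})\le2\norm{g-h}_{L^1}+|b|\,\norm{Y^*h}_{L^1}$. In particular, $\ell(e^{V})\le C\Lambda\sum|a_j|$ when $V=\sum_{j\ge1}a_jX_j$ with constant $a_j$.
\item[(c)] If $\norm{\psi-\id}_{C^1}\le\eta\le\frac12$, then $\ell(\psi)\le C(\omega(\eta)+\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because pullbacks are isometries. Part (b) follows from $\frac{\dee}{\dee b}(e^{bY})^\sharp h=-(e^{bY})^\sharp Y^*h$. For its last assertion, take $h=g$ and use $\norm{X_j^*g}_{L^1}\le\sqrt2\,\Lambda$.

For (c), let $h$ be a standard mollification of $g$ at scale $\eta$. Then $\norm{g-h}_{L^1}\le\omega(\eta)$. The gradient of the mollifier has mean zero, so $\eta\norm{\nabla h}_{L^1}\le C\omega(\eta)$. The maps $\id+\sigma(\psi-\id)$, $0\le\sigma\le1$, are diffeomorphisms with Jacobian at least $2^{-d}$. Integrating in $\sigma$ gives $\norm{h\circ\psi-h}_{L^1}\le C\eta\norm{\nabla h}_{L^1}$. Since $|\det D\psi-1|\le C\eta$, we get $\norm{\psi^\sharp h-h}_{L^1}\le C(\omega(\eta)+\eta)$, and (c) follows.
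\end{proof}

\subsection{Moving along the drift}

Let $\Phi_t$ be the stochastic flow of the equation with reversed drift,
\[
\dee x_t=-X_0(x_t)\,\dee t+\sqrt\eps\sum_{j=1}^rX_j(x_t)\circ\dee W_t^j .
\]

\begin{lemma}\label{lem:flow}
For $0\le t\le1$ we have $\E\,\ell(\Phi_t)\le4\Lambda\sqrt t$.
\end{lemma}

\begin{proof}
Fix $x$, and put $u_t=\Phi_t^\sharp g(x)\ge0$ and $a=u_0=g(x)$. By It\^o's formula,
\[
\dee u_t=\Phi_t^\sharp(\cL^*g)\,\dee t-\sqrt\eps\sum_{j=1}^r\Phi_t^\sharp(X_j^*g)\,\dee W_t^j .
\]
Let $I=\frac12\sum_{j\ge1}|X_j^*g|^2/g$, so that $\int I=FI(g)$. The quadratic variation of $u$ is $2\eps\,u_t\,\Phi_t^\sharp I\,\dee t$.

Let $\Psi(z)=(z-a)^2/(z+a)$, read as $\Psi(z)=z$ when $a=0$. For $z\ge0$ we have $|\Psi'(z)|\le3$ and $0\le z\Psi''(z)\le8$; for $a>0$ this follows from $\Psi(z)=z-3a+4a^2/(z+a)$. The stochastic integrals are martingales by (F2), so It\^o's formula gives
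\[
\E\,\Psi(u_t)\le\E\int_0^t\Phi_\sigma^\sharp\big(3|\cL^*g|+8I\big)(x)\,\dee\sigma .
\]
Pullback preserves integrals, so integrating in $x$ yields $\E\int\Psi(u_t)\,\dee x\le8\Lambda^2t$. By Cauchy--Schwarz,
\[
\big(\E\,\ell(\Phi_t)\big)^2\le\Big(\E\int\Psi(u_t)\,\dee x\Big)\Big(\E\int(u_t+g)\,\dee x\Big)\le16\Lambda^2t .\qedhere
\]
\end{proof}

We now select one sample of the flow and undo its leading noise terms. Put $m=2k+3$, and let $O(t^p)$ denote a map whose $C^m$ norm is at most $Ct^p$.

\begin{lemma}\label{lem:steps}
For each $0<t\le t_0$ there are diffeomorphisms $\psi_0,\dots,\psi_r$ of $\R^d$ with
\[
\psi_j=\id-t^2X_j+O(t^3),\qquad\ell(\psi_j)\le C\Lambda t .
\]
\end{lemma}

\begin{proof}
For $j\ge1$ take $\psi_j=e^{-t^2X_j}$. For $j=0$, write $XY=(X\cdot\nabla)Y$. Expand the integrands in the It\^o equation for $\Phi$ by It\^o's formula, and expand once more in the double stochastic integrals. This gives the stochastic Taylor formula
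\begin{equation}\label{eq:taylor}
\Phi_{t^2}=\id-t^2X_0+V+\tfrac12VV+\sum_{1\le i<j\le r}a_{ij}[X_i,X_j]+R,
\end{equation}
where
\[
V=\sqrt\eps\sum_{j=1}^rW^j_{t^2}X_j,\qquad a_{ij}=\frac\eps2\int_0^{t^2}(W^i\,\dee W^j-W^j\,\dee W^i).
\]
The remainder $R$ is a finite sum of iterated integrals over $[0,t^2]$ of maps $G\circ\Phi_\sigma$. Each $G\in C_c^\infty(B_3)$ is built from the fields and their derivatives. Counting $\dee W$ once and $\dee\sigma$ twice, each integral has order at least three. By (F2), $G\circ\Phi_\sigma$ is bounded in mean square in the Sobolev space $H^{m+d}$. In that norm a stochastic integration gains a factor $t$, by the It\^o isometry, and a time integration gains $t^2$. Since $H^{m+d}\subset C^m$, we get $\E\norm R_{C^m}\le Ct^3$.

By this bound and Lemma \ref{lem:flow}, the random variable
\[
\frac{\ell(\Phi_{t^2})}{\Lambda t}+\frac{\norm R_{C^m}}{t^3}+\sum_j\frac{|W^j_{t^2}|}{t}+\sum_{i<j}\frac{|a_{ij}|}{t^2}
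\]
has expectation at most $C$. Fix a sample for which it is at most $C$. Since $e^{-V}=\id-V+\frac12VV+O(t^3)$, formula \eqref{eq:taylor} gives
\[
e^{-V}\circ\Phi_{t^2}=\id-t^2X_0+\sum_{i<j}a_{ij}[X_i,X_j]+O(t^3).
\]
For each pair $i<j$ put $\theta=-a_{ij}/t$, so that $|\theta|\le Ct$. The usual commutator formula reads
\[
e^{-\theta X_j}\circ e^{-tX_i}\circ e^{\theta X_j}\circ e^{tX_i}=\id-a_{ij}[X_i,X_j]+O(t^3).
\]
Compose $e^{-V}\circ\Phi_{t^2}$ with all of these loops, and call the result $\psi_0$. It has the required expansion. It is a composition of a bounded number of maps, each of cost at most $C\Lambda t$ by Lemma \ref{lem:cost}(b) and the choice of the sample.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

Fix $0<t\le t_0$ and the maps $\psi_j$ of Lemma \ref{lem:steps}.

\medskip\noindent\textbf{Step 1: brackets as finite differences.}
Define $D_jY=t^{-2}(Y-\psi_j^\sharp Y)$. Taylor's formula gives
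\[
\norm{D_jY-[X_j,Y]}_{C^p}\le Ct\,\norm Y_{C^{p+2}}\qquad(p\le m-1).
\]
For a bracket $Z=[X_{i_1},\dots[X_{i_p},X_j]\dots]$ in $\mathscr X_k$, put $\hat Z=D_{i_1}\cdots D_{i_p}X_j$. Applying the last estimate $p$ times gives $\norm{\hat Z-Z}_{C^2}\le Ct$. So if $t_0$ is small, then by \eqref{eq:span} the matrix $\Gamma=\sum_{Z\in\mathscr X_k}\hat Z\otimes\hat Z$ is invertible on $B_2$, with $\norm{\Gamma^{-1}}_{C^2(B_2)}\le C$.

Fix $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. For any constant vector $e$ with $|e|\le1$,
\[
e=(1-\zeta)e+\sum_{Z\in\mathscr X_k}\zeta\,\langle\Gamma^{-1}e,\hat Z\rangle\,\hat Z .
\]
Multiply by $t^{2k}$ and expand the differences in each $\hat Z$. We obtain
\begin{equation}\label{eq:decomp}
t^{2k}e=Y_0+Y_1+\dots+Y_N,\qquad N\le C,\qquad\norm{Y_i}_{C^2}\le C .
\end{equation}
Here $Y_0=t^{2k}(1-\zeta)e$ vanishes on $B_1$. Every other $Y_i$ has the form $c\,\psi^\sharp X_j$, where $j\ge1$, $c$ is a function with $\norm c_{C^2}\le C$, and $\psi$ is a composition of at most $k$ of the maps $\psi_0,\dots,\psi_r$.

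\medskip\noindent\textbf{Step 2: each term has a cheap flow.}
We have $\ell(e^{bY_0})=0$. For $Y=c\,\psi^\sharp X_j$, take $h=\psi^\sharp g$. Then $\norm{g-h}_{L^1}=\ell(\psi)\le C\Lambda t$, and
\[
Y^*h=c\,\psi^\sharp(X_j^*g)-\big((\psi^\sharp X_j)\cdot\nabla c\big)h
\]
has $L^1$ norm at most $C\Lambda$. By Lemma \ref{lem:cost}(b), $\ell(e^{bY_i})\le C\Lambda t$ for all $i$ and all $0\le b\le t$.

\medskip\noindent\textbf{Step 3: translations.}
Take $b=t^{2k+1}$ and $\varphi=e^{bY_0}\circ\dots\circ e^{bY_N}$. Then $\ell(\varphi)\le C\Lambda t$. With $y=bt^{2k}e=t^{4k+1}e$, the decomposition \eqref{eq:decomp} gives
\[
\norm{\varphi-y-\id}_{C^1}\le Cb^2=Ct^{4k+2}.
\]
Translation by $y$ is the composition $\varphi\circ(\varphi-y)^{-1}$. So Lemma \ref{lem:cost}(a) and (c) give, after taking the supremum over $e$,
\begin{equation}\label{eq:rec}
\omega(t^{4k+1})\le C\Lambda t+C\,\omega(Ct^{4k+2})\qquad(0<t\le t_0).
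\end{equation}

\medskip\noindent\textbf{Step 4: absorption.}
The quantity $M=\sup_{\eta>0}\eta^{-s_*}\omega(\eta)$ is finite, since $g\in C_c^\infty$. Let $\eta=t^{4k+1}$, so that $\eta^{s_*}=t$. For $t\le t_0$, dividing \eqref{eq:rec} by $t$ gives
\[
\eta^{-s_*}\omega(\eta)\le C\Lambda+Ct^{s_*}M .
\]
Decrease $t_0$ so that $Ct_0^{s_*}\le\frac12$. For $t>t_0$ we have $\eta^{-s_*}\omega(\eta)\le2/t_0$, because $\omega\le2$. Hence $M\le C\Lambda+\frac12M$, and so $M\le2C\Lambda$. This proves Proposition \ref{prop:local}, and with it Theorem \ref{thm:B}. \qed

\end{document}
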